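\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vJ}{\mathbf{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\SD}{\mathrm{DISJ}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\AND}{\mathrm{AND}}
\newcommand{\XOR}{\mathrm{XOR}}
\newcommand{\SYM}{\mathrm{SYMM}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\tauroute}{\tau_{\mathrm{route}}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\eps}{\epsilon}

\title{Network Topology Dependent Bounds on Rounds of Communication\\ up to an Iterated Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

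\begin{document}
\maketitle

\begin{abstract}
We determine the randomized round complexity of $k$-party set disjointness on every network up to a factor $O(\log^*\min\{k,n\})$, where $n$ is the size of the universe. Chattopadhyay, Langberg, Li and Rudra determined it up to factors poly-logarithmic in $n$ and in the size of the network, in terms of Steiner tree packings. Our answer is a simpler quantity: the time $T$ that the worst pair of players needs to route $n$ bits from one to the other. The change of formula is necessary, as the Steiner tree bound can exceed $T$ by a factor $\Omega(\log k/\log\log k)$. Our protocol sends a few linear sketches of the inputs through a network code.

We also show that deterministic protocols cannot do as well. They never need more than $O(T\log k)$ rounds, but on some networks they need $\Omega(T\log\log n)$. So, in contrast to the two-party case, randomness can speed up set disjointness by an unbounded factor.
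\end{abstract}

\section{Introduction}

We study the number of rounds needed to compute a function whose inputs are spread over a network, in the model of Chattopadhyay, Langberg, Li and Rudra~\cite{CLLR}. The network is a connected undirected graph $G=(V,E)$ with a set $K\subseteq V$ of $k\ge2$ terminals. Terminal $u$ holds $\vx_u\in\{0,1\}^n$, and every terminal has to learn $f(\{\vx_u\}_{u\in K})$. Rounds are synchronous, and in a round every edge carries one bit in each direction. All vertices know $G$ and $K$, have unlimited computing power, and share public coins. We write $R_\eps(f,G,K)$ for the least worst-case number of rounds of a protocol that errs with probability at most $\eps$ on each input. We put $R=R_{1/3}$, and $R_0$ is the deterministic complexity. Unless we say otherwise, the constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

Our main concern is set disjointness,
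\[\SD_{K,n}(\{\vx_u\}_{u\in K})=\bigvee_{i\in[n]}\bigwedge_{u\in K}\vx_u[i].\]
Let $\ST(G,K,\Delta)$ be the largest value of a fractional packing of Steiner trees of diameter at most $\Delta$. The main theorem of~\cite{CLLR} states that for every $\eps\ge0$ the round complexity of $\SD_{K,n}$ is
\begin{equation}\label{eq:S}
S(n)=\min_{\Delta\in[|V|]}\left(\frac{n}{\ST(G,K,\Delta)}+\Delta\right),
\end{equation}
up to factors poly-logarithmic in $n$ and in the size of $G$. The protocol behind this bound splits the coordinates among the trees and takes ANDs along each tree.

Later work has carried this program to database queries~\cite{LLMR}, multiple unicasts~\cite{HWZ20} and global graph problems~\cite{HWZ21}, again with poly-logarithmic losses. Closest to us is the recent work of Emdin, Guerraoui and Paramonov~\cite{EGP} on broadcast. For packets of at least $\log|V|$ bits, they show that the optimal time with coding equals the routing time to the worst single receiver. Using a lemma of Chuzhoy, Parter and Tan~\cite{CPT}, they also show that forwarding along trees loses at most $O(\log|V|)$. Run backwards, their forwarding scheme solves disjointness for $K=V$ within a factor $O(\log|V|)$ of optimal. Their coding scheme gives no such thing: run backwards, a linear code computes sums and not ANDs. This leaves the following question.
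\begin{quote}
\textit{Does set disjointness among many players take longer than sending $n$ bits between two of them?}
\end{quote}
We show that with randomness it takes at most an iterated logarithm longer, and that without randomness it can take longer by a much larger factor.

\subsection{Overview of our results}

Let $\tauroute(G,\{a,b\},m)$ be the number of rounds needed to route $m$ bits from $a$ to $b$, and put
\[T(m)=\max_{a\ne b\in K}\tauroute(G,\{a,b\},m).\]
This quantity can be found by maximum flow computations, and $T(n)\le 2S(n)$ always holds (Section~\ref{sec:prelims}). Our main result is the following.

\begin{thm}\label{thm:main}
For all $G$, $K$ and $n$, with $\kappa=\min\{k,\ceil{n/T(n)}\}$,
\[\Omega\big(T(n)\big)\le R(\SD_{K,n},G,K)\le O\big(T(n)\cdot(1+\log^*\kappa)\big).\]
The upper bound holds for every function of the intersection $\bigwedge_{u\in K}\vx_u$.
\end{thm}

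The lower bound is a direct consequence of~\cite{CLLR}, and our contribution is the upper bound. The gap between the two does not depend on the size of $G$, and it is $O(\log^*n)$ however many terminals there are. It drops to a constant if $T(\cdot)$ is flat just above $n$, or if it decays at a modest rate just below $n$ (Corollary~\ref{cor:tight}).

The result of~\cite{CLLR} covers $\eps=0$ with the same formula. At our level of precision this is no longer possible.

\begin{thm}\label{thm:det}
For all $G$, $K$ and $n$ we have $R_0(\SD_{K,n},G,K)=O(T(n)\log k)$. On the other hand, for every sufficiently large $n$ there are $G$ and $K$ with
\[R_0(\SD_{K,n},G,K)=\Omega\big(T(n)\log\log n\big).\]
\end{thm}

On these networks $R_0/R=\Omega(\log\log n/\log^*n)$. Hence no formula is correct up to a constant factor for both $\eps=0$ and $\eps=1/3$. Finally, Theorem~\ref{thm:main} could not have been stated in terms of~\eqref{eq:S}.

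\begin{thm}\label{thm:gap}
For infinitely many $k$ there are $G$, $K$ and $n$ with $S(n)=\Omega\big(T(n)\cdot\log k/\log\log k\big)$.
\end{thm}

The statement one would most like to have is $R_\eps=\Theta(T(n))$ on all networks. Theorem~\ref{thm:det} refutes it for $\eps=0$. For $\eps=1/3$ we fall short of it by the factor $\log^*\kappa$, and we do not know whether this factor is necessary. We do show that protocols built only from linear-length sums need $\Omega(\log^*n)$ of them in sequence (Proposition~\ref{prop:barrier}).

\subsection{Overview of our proof techniques}

Our protocol rests on one primitive: in $O(T(m))$ rounds the terminals can add up $m$-bit vectors over $\F_2$. To get it we take a random linear multicast code~\cite{Ho} and run it backwards. This duality between multicast and sums is known~\cite{KEHM,RD}. Since edges carry single bits, a large field would cost us a logarithm. We therefore stay over $\F_2$ and use Haeupler's projection analysis~\cite{Hae}. The code then fails for each terminal with probability at most $2^{-m}$, so it may fail for many terminals when $k$ is large. This is harmless for disjointness, where it is enough to hear from one witness per coordinate.

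To compute the intersection from sums, each terminal puts a short random fingerprint on each of its zeros. A coordinate whose fingerprints have a nonzero sum is not in the intersection. The zeros that escape detection are sparse, so in the next phase we can afford exponentially longer fingerprints, provided that we compress them linearly. Iterated fingerprinting goes back to Feder, Kushilevitz, Naor and Nisan~\cite{FKNN}, and the tower-like schedule is that of Sa\u{g}lam and Tardos~\cite{ST} for two parties (see also~\cite{HPZZ}). Linear sketches of sets were combined with network coding by Mitzenmacher and Pagh~\cite{MP}.

The deterministic lower bound exceeds $T(n)$, so it has to use more than the routing time between two terminals. We build a network of nested gadgets, in the spirit of the hard instances of Chuzhoy, Gupta, Naor and Sinha~\cite{CGNS}. Ramsey's theorem lets us treat some output ports of a gadget as anonymous, as in the argument of Naor and Stockmeyer~\cite{NS} for local algorithms. For a while, the outside world then sees only a shuffle of the words written by the sub-gadgets. We show that a few decoy words can hide any other word in such a shuffle. Each level of nesting thus delays the protocol by $\Omega(T(n))$ rounds.

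For Theorem~\ref{thm:gap} we nest the directed Steiner tree example of Zosin and Khuller~\cite{ZK}, and use long paths to make travel against the intended direction slow.

\subsection*{Organization of the paper}

Section~\ref{sec:prelims} collects definitions and known facts. Section~\ref{sec:sums} treats sums. Theorems~\ref{thm:main}, \ref{thm:det} and~\ref{thm:gap} are proved in Sections~\ref{sec:rand}, \ref{sec:det} and~\ref{sec:steiner} respectively. The lemma on shuffles is in Appendix~\ref{app:shuffle}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notations}

Logarithms are to base $2$. Let $\tow(0)=1$ and $\tow(j+1)=2^{\tow(j)}$, and let $\log^*x$ be the least $j\ge0$ with $\tow(j)\ge x$. We write $\log^{(c)}$ for the $c$-fold iterate of $x\mapsto\max\{1,\log x\}$. Throughout, $r\in K$ is a fixed terminal called the root.

For $g:\{0,1\}^n\to\{0,1\}$, the function $g\circ\AND$ applies $g$ to the coordinatewise AND of the $k$ inputs, and $g\circ\XOR$ is defined in the same way. As in~\cite{CLLR}, the class $g\circ\SYM$ allows an arbitrary symmetric function of the $k$ bits in each coordinate.

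\subsection{The timed graph}

The timed graph $G^{(\tau)}$ has vertex set $V\times\{0,\dots,\tau\}$. For $0\le t<\tau$, it has an arc of capacity $1$ from $(u,t)$ to $(v,t+1)$ whenever $u$ and $v$ are adjacent, and a memory arc of infinite capacity from $(v,t)$ to $(v,t+1)$. Formally, $\tauroute(G,\{a,b\},m)$ is the least $\tau$ for which $G^{(\tau)}$ has a flow of value $m$ from $(a,0)$ to $(b,\tau)$.

The function $T(\cdot)$ is nondecreasing and is at least the distance between any two terminals. By running routings one after another we get
\begin{equation}\label{eq:subadd}
T(cm)\le c\,T(m)\quad\text{for integers }c\ge1,\qquad\text{and}\qquad T(m)\le2\max_{u\in K\setminus\{r\}}\tauroute(G,\{u,r\},m).
\end{equation}

Let $R^{(2)}_\eps(f)$ denote the round complexity of a two-party function on a single edge. We use the following result.

\begin{thm}[{\cite[Theorem 4]{CLLR}}]\label{thm:CLLR}
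For every two-party function $f$, every graph $G$ and all distinct vertices $a,b$, we have $\tauroute(G,\{a,b\},R^{(2)}_\eps(f))\le4R_\eps(f,G,\{a,b\})$.
\end{thm}

\subsection{Graph background}

\paragraph{Short paths.} The next lemma passes between flows over time and paths in $G$. The idea is due to Ford and Fulkerson~\cite{FF}.

\begin{lemma}\label{lem:paths}
Let $a\ne b$ be terminals and let $m\ge1$.
\begin{enumerate}
\item Suppose that $G$ has a fractional packing of $a$--$b$ paths of length at most $\Delta$, with value $\phi$ and load at most $1$ on every edge. Then $\tauroute(G,\{a,b\},m)\le\Delta+\ceil{m/\phi}$.
\item Let $T=T(m)$ and $\lambda=\max\{1,\lfloor m/T\rfloor\}$, so that $\lambda T\ge m/2$. There are $\lambda$ paths from $a$ to $b$, of total length at most $\lambda T$, no two of which use the same edge in the same direction.
\end{enumerate}
\end{lemma}

\begin{proof}
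For the first part, start a copy of the packing at each of the first $\ceil{m/\phi}$ times. A path uses a given arc of the timed graph for at most one starting time, so the capacities are respected.

For the second part, a shortest path suffices if $m<T$. Otherwise take a flow of value $m$ in $G^{(T)}$, forget the times and the memory arcs, and divide by $T$. This gives a flow of value $m/T\ge\lambda$ in the bidirected graph $G$, with at most $1$ on each arc. The sum of its arc values is at most $T$ times its value. Scale it down to value $\lambda$. By the integrality of minimum cost flows, there is an integral flow of value $\lambda$ and cost at most $\lambda T$, which we decompose into paths.
\end{proof}

\paragraph{Steiner tree packing.} A Steiner tree is a subtree of $G$ containing $K$, and its diameter is the largest distance in it between two terminals. The number $\ST(G,K,\Delta)$ is the maximum of $\sum_\cT z_\cT$, over nonnegative weights on the Steiner trees of diameter at most $\Delta$ with $\sum_{\cT\ni e}z_\cT\le1$ for all $e\in E$. Each such tree contains an $a$--$b$ path of length at most $\Delta$. So Lemma~\ref{lem:paths} gives $T(n)\le2S(n)$.

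\paragraph{Ramsey's theorem.} For all $s$, $c$ and $M$ there is an $N$ such that every coloring of the $s$-subsets of $[N]$ with $c$ colors has an $M$-subset all of whose $s$-subsets have the same color~\cite{Ram}.

\section{The case of sums}\label{sec:sums}

In this section we prove the primitive on which our upper bounds are built.

\begin{lemma}\label{lem:sum}
Let $p$ be a prime and $m\ge1$. There is a public-coin protocol with $20\ceil{\log p}T(m)$ rounds, and a set $K'\subseteq K$ of \emph{served} terminals, with the following properties.
\begin{enumerate}
\item The set $K'$ depends only on the coins, it contains $r$, and $\Pr[u\notin K']\le p^{-m}$ for each $u\in K$.
\item Whatever vectors $z_u\in\F_p^m$ the terminals submit, every served terminal learns $\sum_{u\in K'}z_u$.
\end{enumerate}
\end{lemma}

We first define a random code for multicast from $r$ and bound its failure probability. We then use it twice: backwards to bring the sum to $r$, and forwards to announce the sum.

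\begin{proof}
Write $T=T(m)$. A \emph{step} consists of $\ceil{\log p}$ rounds, enough to send one element of $\F_p$ each way on every edge. A \emph{packet} is a triple $(v,w,t)$ with $v,w$ adjacent and $t\in[10T]$; it is sent by $v$ and received by $w$ in step $t$. Give each packet $P$ a vector $\gamma(P)\in\F_p^m$ as follows. If $r$ sends $P$, then $\gamma(P)$ is uniformly random. If $v\ne r$ sends $P$, then
\[\gamma(P)=\sum_Q\alpha(P,Q)\gamma(Q),\]
where $Q$ ranges over the packets that $v$ receives in earlier steps and the $\alpha(P,Q)\in\F_p$ are uniformly random. All choices are independent and public. A terminal is served if it is $r$, or if the vectors of the packets it receives span $\F_p^m$.

\emph{Failure probability.} Fix a terminal $u\ne r$ and a nonzero $\mu\in\F_p^m$. Take the $\lambda$ paths from $r$ to $u$ given by Lemma~\ref{lem:paths}, and put a token at the start of each. In each step, every token that is not yet at $u$ inspects the packet $P$ on the next arc of its path in that step. It crosses the arc if $\langle\mu,\gamma(P)\rangle\ne0$.

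A token at a vertex $v\ne r$ got there with a packet that is not orthogonal to $\mu$. Moreover, different tokens inspect different packets. So, given all earlier steps, the inner products inspected in a step are independent and uniform in $\F_p$. Each inspection therefore fails with probability $1/p$, independently of the previous ones.

Suppose that all packets received by $u$ are orthogonal to $\mu$. Then no token arrives, so there are $10\lambda T$ inspections and at most $\lambda T$ of them succeed. This has probability at most
\[\binom{10\lambda T}{\lambda T}p^{-9\lambda T}\le(10e)^{\lambda T}p^{-9\lambda T}\le p^{-4\lambda T}\le p^{-2m}.\]
If $u$ is not served, then this happens for some nonzero $\mu$. A union bound proves the first property.

\emph{The backward pass.} Each served $u\ne r$ writes $z_u=\sum_Qa(Q)\gamma(Q)$, where $Q$ ranges over the packets that $u$ receives. Put $a(Q)=0$ for all other packets. If $Q$ is received by $r$, let $\beta(Q)=0$. If $Q$ is received by $v\ne r$ in step $t$, let
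\[\beta(Q)=a(Q)+\sum_P\alpha(P,Q)\beta(P),\]
where $P$ ranges over the packets that $v$ sends after step $t$. In step $10T+1-t$ of the backward pass, $v$ sends $\beta(Q)$ to the sender of $Q$. By then $v$ has received all the values $\beta(P)$ that it needs. Multiplying by $\gamma(Q)$ and summing over all packets gives
\[\sum_Q\beta(Q)\gamma(Q)=\sum_{u\in K'\setminus\{r\}}z_u+\sum_{P\text{ not sent by }r}\beta(P)\gamma(P).\]
Hence $\sum_{u\in K'\setminus\{r\}}z_u=\sum_{P\text{ sent by }r}\beta(P)\gamma(P)$. The root can evaluate the right side, and so learns $z=\sum_{u\in K'}z_u$.

\emph{The forward pass.} In $10T$ further steps, each packet $P$ carries $\langle z,\gamma(P)\rangle$. The root computes this directly, and every other vertex computes it from earlier packets with the coefficients $\alpha$. Every served terminal then solves for $z$.
\end{proof}

\begin{cor}\label{cor:symm}
Every $f\in g\circ\SYM$ has $R_0(f,G,K)=O(T(n)\log k)$. If $k\le2^n$, then $R_0(g\circ\XOR,G,K)\le20T(n)$.
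\end{cor}

\begin{proof}
If $k\le p^n$, then $(k-1)p^{-n}<1$, so we can fix the coins in Lemma~\ref{lem:sum} with $m=n$ so that all terminals are served. For the second claim take $p=2$. For the first take a prime $p$ with $k<p\le2k$. The sum of the inputs over $\F_p$ then gives the number of ones in each coordinate.
\end{proof}

\section{Randomized bounds}\label{sec:rand}

\subsection{The lower bound}

Fix terminals $a\ne b$ and give the all-ones vector to the others. What remains is two-party disjointness, for which $R^{(2)}_{1/3}\ge cn$ with an absolute constant $c>0$~\cite{Raz}. Theorem~\ref{thm:CLLR} gives $T(\ceil{cn})\le4R(\SD_{K,n},G,K)$. By~\eqref{eq:subadd}, this is the lower bound in Theorem~\ref{thm:main}.

\subsection{The upper bound}

We prove a more general statement, in which the length of the first fingerprints is a parameter. As before, $\kappa=\min\{k,\ceil{n/T(n)}\}$.

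\begin{thm}\label{thm:general}
Let $b_0\ge32$ be a multiple of $4$, and let $b_{j+1}=2^{b_j/4}$. Let $\rho$ be the least $j\ge1$ such that $b_j\ge\kappa$ or $b_j^2>n$. For every $g:\{0,1\}^n\to\{0,1\}$,
\[R(g\circ\AND,G,K)=O\Big(T(b_0n)+\sum_{j=1}^{\rho}T\big(\ceil{n/b_j}\big)\Big).\]
\end{thm}

Phase $j$ of the protocol uses $b_j$-bit fingerprints and leaves at most $n/b_{j+1}^2$ zeros undetected. After $\rho$ phases so few remain that they can be found exactly.

\begin{proof}
Let $y_u=\{i:\vx_u[i]=0\}$ and $U=\bigcup_{u\in K}y_u$. It suffices for $r$ to learn $U$, since it can then send the one-bit answer to all terminals in $T(n)$ rounds.

\emph{Parameters.} We run phases $0,\dots,\rho-1$. We also run phase $\rho$ if $k\le b_\rho\le\sqrt n$. Put
\[n_0=n,\quad\ell_0=b_0n,\qquad\text{and}\qquad n_j=n/b_j^2,\quad\ell_j=2n/b_j\quad\text{for }j\ge1.\]
Let $m_j=\ceil{2\ell_j}$. Let $\cV_j$ be the set of vectors in $(\F_2^{b_j})^n$ in which at most $n_j$ of the $n$ blocks are nonzero. Then $|\cV_j|\le2^{\ell_j}$. This is clear for $j=0$, and for $j\ge1$ we have $|\cV_j|\le(eb_j^2\,2^{b_j})^{n_j}\le2^{2b_jn_j}$. In every phase $j\ge1$ that is run, $b_j\le\sqrt n$ and so $\ell_j\ge2\sqrt n$. Thus in every phase that is run,
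\begin{equation}\label{eq:ell}
\ell_j\ge b_j\qquad\text{and}\qquad2^{\ell_j}\ge n.
\end{equation}

For phase $j$ the public coins supply, independently, the following three things.
\begin{itemize}
\item A run of Lemma~\ref{lem:sum} with $p=2$ and $m=m_j$.
\item A uniformly random linear map $H_j:(\F_2^{b_j})^n\to\F_2^{m_j}$.
\item Fingerprints $c^j_{u,i}\in\F_2^{b_j}$ for $u\in K$ and $i\in[n]$. For $j<\rho$ they are independent and uniform. In phase $\rho$ we instead give each terminal $u$ its own unit vector, which is possible as $b_\rho\ge k$.
\end{itemize}
Call a terminal \emph{active} if it is served in all the phases that are run. This depends only on the coins of Lemma~\ref{lem:sum}, so everybody knows at the outset who is active. Let $U'$ be the union of the sets $y_u$ of the active terminals.

\emph{Phase $j$.} The active terminals share a set $W_j\subseteq[n]$, with $W_0=\emptyset$. An active terminal $u$ forms the vector $v_u\in(\F_2^{b_j})^n$ whose $i$th block is $c^j_{u,i}$ if $i\in y_u\setminus W_j$, and zero otherwise. It submits $H_jv_u$. The other terminals submit zero. All active terminals learn $H_jv$, where $v=\sum_{u\text{ active}}v_u$. They take the first $\hat v\in\cV_j$ with $H_j\hat v=H_jv$, or $\hat v=0$ if there is none. They obtain $W_{j+1}$ by adding to $W_j$ the indices of the nonzero blocks of $\hat v$.

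\emph{Error probability.} For each $i\in U$, fix one terminal $u$ with $i\in y_u$. If these at most $n$ witnesses are all active, then $U'=U$. By~\eqref{eq:ell}, this fails with probability at most $\sum_jn2^{-m_j}\le\sum_j2^{-b_j}$.

Now fix the set of active terminals. Call $W_j$ \emph{good} if $W_j\subseteq U'$ and $|U'\setminus W_j|\le n_j$. The set $W_0$ is good. Condition on the earlier phases, and suppose that $W_j$ is good. The nonzero blocks of $v$ lie in $U'\setminus W_j$, so $v\in\cV_j$. Since $H_j$ is independent of $v$,
\[\Pr[\hat v\ne v]\le|\cV_j|\,2^{-m_j}\le2^{-\ell_j}\le2^{-b_j}.\]
If $\hat v=v$, then $W_{j+1}\subseteq U'$, and $U'\setminus W_{j+1}$ consists of those $i\in U'\setminus W_j$ for which the $i$th block of $v$ is zero. For $j<\rho$ each of these blocks is uniform, so the expected number of zero ones is at most $n2^{-b_j}$. By Markov's inequality, their number exceeds $n_{j+1}=n2^{-b_j/2}$ with probability at most $2^{-b_j/2}$.

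So, except with probability $\sum_j3\cdot2^{-b_j/2}<1/3$, we have $U'=U$, every phase has $\hat v=v$, and $W_\rho$ is good. Assume this from now on.

\emph{The last zeros.} By the choice of $\rho$, one of three cases holds.
\begin{enumerate}
\item $b_\rho>\sqrt n$. Then $n_\rho<1$, so $W_\rho=U$.
\item $k\le b_\rho\le\sqrt n$. Then phase $\rho$ is run. Distinct unit vectors cannot cancel, so $W_{\rho+1}=U$.
\item $b_\rho\le\sqrt n$ and $\lambda\le b_\rho<k$, where $\lambda=\ceil{n/T(n)}$. Then $|U\setminus W_\rho|\le n/\lambda^2$.
\end{enumerate}
In the third case we use a shortest path tree from $r$ to the terminals. Its depth is at most $T(n)$. By pipelining, $O(T(n))$ rounds suffice to compute at $r$ the bitwise OR of $T(n)$-bit vectors held by the terminals, or to send such a vector from $r$ to all terminals.

Split $[n]$ into $\ceil{n/\lambda}\le T(n)$ intervals of length at most $\lambda$. Each active terminal marks the intervals that meet $y_u\setminus W_\rho$. We take the OR of the marks and announce it. At most $n/\lambda^2$ intervals are marked, and they contain at most $n/\lambda\le T(n)$ coordinates. (If there are more, the protocol gives up.) One more OR, over just these coordinates, gives $U\setminus W_\rho$ to the root.

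\emph{Rounds.} Phase $j$ takes $20T(m_j)$ rounds, where $m_0=2b_0n$ and $m_j\le4\ceil{n/b_j}$ for $j\ge1$. Everything else takes $O(T(n))$ rounds. Now apply~\eqref{eq:subadd}.
\end{proof}

\subsection{Some tight bounds}

The numbers $a_j=b_j/8$ are at least $4$, so $a_{j+1}=2^{2a_j-3}\ge2^{a_j}$. Taking $b_0=32$ gives $b_j\ge\tow(j)$ and $\rho\le\max\{1,\log^*\kappa\}$. Therefore
\begin{equation}\label{eq:tower}
R(g\circ\AND,G,K)=O\Big(\sum_{j=0}^{\log^*\kappa}T\big(\ceil{n/\tow(j)}\big)\Big).
\end{equation}
Each term is at most $T(n)$, and this completes the proof of Theorem~\ref{thm:main}.

Alternatively, for an integer $c\ge1$, take $b_0=8\max\{4,\lceil\log^{(c)}\kappa\rceil\}$. Then $a_c\ge\kappa$, so $\rho\le c$ and
\begin{equation}\label{eq:few}
R(g\circ\AND,G,K)=O\Big(T\big(n\lceil\log^{(c)}\kappa\rceil\big)+c\,T(n)\Big).
\end{equation}

\begin{cor}\label{cor:tight}
Fix constants $c\in\mathbb N$, $C\ge1$ and $\delta>0$. We have $R(\SD_{K,n},G,K)=\Theta(T(n))$, with a constant depending only on these, in each of the following cases:
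\begin{enumerate}
\item $T(n\lceil\log^{(c)}\kappa\rceil)\le C\,T(n)$;
\item $T(\ceil{n/x})\le C\,T(n)/x^\delta$ for all $1\le x\le\kappa$.
\end{enumerate}
\end{cor}

\begin{proof}
The first case follows from~\eqref{eq:few}. In the second, the terms of~\eqref{eq:tower} with $\tow(j)\le\kappa$ add up to $O(T(n))$, and there is at most one other term.
\end{proof}

The number of phases cannot be reduced by a better choice of sketches. Define a \emph{sum protocol} to consist of a sequence of calls. In each call, every terminal submits a vector in $\F_2^m$, which may be any function of its input, the public coins and the earlier sums, and everybody learns the sum. The output is a function of the sums and the coins.

\begin{prop}\label{prop:barrier}
Let $k=n\ceil{\log(4n)}$. A sum protocol for $\SD_{K,n}$ with error $1/3$ and $m=O(n)$ makes $\Omega(\log^*n)$ calls.
\end{prop}

\begin{proof}
In the exists-equal problem, two players hold $a,a'\in[4n]^n$ and ask whether $a_i=a'_i$ for some $i$. Sa\u{g}lam and Tardos~\cite{ST} prove that, for $t\le\log^*n-O(1)$, a protocol for it with $t$ messages and error $1/3$ has a message of $\Omega(n\log^{(t)}n)$ bits.

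Index the terminals by pairs $(i,s)$. Terminal $(i,s)$ holds the all-ones vector, except that it has a zero in coordinate $i$ if the $s$th bits of $a_i$ and $a_i'$ differ. Then $\SD_{K,n}$ equals exists-equal. Given the coins and earlier sums, the submission of a terminal is an affine function of the XOR of those two bits. So each sum splits into a part known to one player and a part known to the other, and a call can be simulated by two $m$-bit messages. The bound of~\cite{ST} finishes the proof.
\end{proof}

This is a statement about sum protocols only, and not a lower bound on $R$.

\section{Deterministic bounds}\label{sec:det}

The upper bound in Theorem~\ref{thm:det} is a special case of Corollary~\ref{cor:symm}. In this section we prove the lower bound. Let $n$ be large, and put
\[L=\lfloor\log\log n\rfloor-1,\qquad q=2^{2^L}.\]
Then $q\le\sqrt n$, and so $Lq<n$. We construct a network with $T(n)\le8L$ on which every deterministic protocol needs more than $L(L+1)$ rounds.

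A word $w$ is a \emph{shuffle} of a list of words if the positions of $w$ can be partitioned into subsequences that spell the words of the list. The following lemma is proved in Appendix~\ref{app:shuffle}.

\begin{lemma}\label{lem:shuffle}
Let $w_1,\dots,w_n$ be words of the same positive length over an alphabet of size at most $q$. There are a set $J\subseteq[n]$ with $|J|\le q$ and a word $w$ such that
\begin{enumerate}
\item $w$ is a shuffle of copies of the words $w_j$ with $j\in J$;
\item for each $i\in[n]$, $w$ is also a shuffle of at least one copy of $w_i$ together with copies of the words $w_j$ with $j\in J$.
\end{enumerate}
\end{lemma}

\subsection{The network}

A gadget of level $j$ is a graph with $N_j$ ordered vertices called its \emph{ports}.
\begin{itemize}
\item A gadget of level $0$ is a terminal with $N_0=\ceil{n/L}$ otherwise disjoint paths of length $L$ attached to it. The far ends of these paths are the ports.
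\item A gadget of level $j\in[L]$ has $N_j$ new vertices as its ports. For every set $C$ of $N_{j-1}$ ports, it contains a separate gadget of level $j-1$, the \emph{child} $C$. The $s$th port of this child is joined by an edge to the $s$th element of $C$.
\end{itemize}
The network consists of $n2^{nL}$ gadgets of level $L$ and the root $r$, which is joined to all their ports. Every port has exactly one \emph{up edge}, leading to a port of the next level or to $r$. The up edge of a port of level $j$ is called an edge of level $j$.

It remains to choose $N_j$ for $j\ge1$. Let $M_j\ge N_{j-1}$ be a bound on the length of $w$ in Lemma~\ref{lem:shuffle}, valid for all the finitely many choices of $n$ words of length $N_{j-1}$. Take $N_j$ from Ramsey's theorem, for colorings of $N_{j-1}$-subsets with $2^{nL}q^{nN_{j-1}}$ colors and homogeneous sets of size $M_j$. The number of terminals is therefore enormous compared with $n$.

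Distinct ports of a child lead to distinct ports of its parent. So every terminal other than $r$ has $N_0$ edge-disjoint paths of length $2L+1$ to $r$. By Lemma~\ref{lem:paths} and~\eqref{eq:subadd}, $T(n)\le2(3L+1)\le8L$.

We will also use that
\begin{equation}\label{eq:far}
\text{inside a gadget, any two of its ports are at distance at least $2L$.}
\end{equation}
Indeed, if the terminals are deleted from a gadget, what remains is a forest with exactly one port of the gadget in each tree. A path between two ports thus passes through a terminal, and so it contains two of the paths of length $L$.

\subsection{The lower bound}

Fix a deterministic protocol, and extend its rules arbitrarily to all histories. The root always holds the all-ones vector. An \emph{input} $\xi$ for a gadget assigns vectors to all its terminals, and $Z(\xi)$ is the set of coordinates in which at least one of these vectors is zero. Put $t_j=(j+1)L$.

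Let $\vJ=(J_1,\dots,J_j)$ be any sequence of subsets of $[n]$, where $0\le j\le L$, and write $\bigcup\vJ$ for their union. We will give each gadget of level $j$ a \emph{$\vJ$-family} of inputs, so that the following holds.
\begin{quote}
$(\ast)$ If every gadget of level $j$ receives a member of its $\vJ$-family, then the bits sent in rounds $1,\dots,t_j$ on the edges of level at least $j$ do not depend on which members were chosen.
\end{quote}
Each family has a \emph{base} member $\xi_0$ with $Z(\xi_0)\subseteq\bigcup\vJ$. Some gadgets will be called \emph{live} for $\vJ$. The family of a live gadget also has members $\xi_1,\dots,\xi_n$ with
\begin{equation}\label{eq:live}
i\in Z(\xi_i)\subseteq\{i\}\cup\textstyle\bigcup\vJ .
\end{equation}

\paragraph{Level $0$.} All gadgets are live for the empty sequence. The base is the all-ones vector, and $\xi_i$ has a single zero, in coordinate $i$. All ports and $r$ are at distance at least $L$ from the terminals other than $r$, so $(\ast)$ holds.

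\paragraph{From level $j-1$ to level $j$.} Write $\vJ=(\vJ',J_j)$, and assume that $(\ast)$ holds for $\vJ'$. Call an input for a gadget of level $j$ \emph{admissible} if it gives each child a member of its $\vJ'$-family. Suppose that all gadgets of level $j$ receive admissible inputs.

Let $h$ be a port of level $j$, and let $X$ consist of $h$ and the children joined to $h$. All edges leaving $X$ have level $j-1$ or $j$. By $(\ast)$, the states of the vertices of $X$ after round $t_{j-1}$ are determined by the inputs of those children. Apart from the up edge of $h$, the edges leaving $X$ start at distance more than $L$ from $h$ inside $X$, by~\eqref{eq:far}. Bits that arrive on them after round $t_{j-1}$ cannot influence $h$ before round $t_j$ is over.

Consequently, the inputs of the children joined to $h$ determine a map $\{0,1\}^L\to\{0,1\}^L$. It takes the bits that $h$ receives on its up edge in rounds $t_{j-1}+1,\dots,t_j$ to the bits that $h$ sends on that edge in those rounds. We call this map the \emph{letter} of $h$. Its $s$th output depends only on its first $s-1$ arguments, so there are at most $2^{2^L-1}\le q$ possible letters.

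We declare a gadget of level $j$ live for $\vJ$ if it has admissible inputs $\xi_0,\dots,\xi_n$ such that $Z(\xi_0)\subseteq\bigcup\vJ$, condition~\eqref{eq:live} holds, and each port of the gadget has the same letter under all $n+1$ inputs. In that case we fix such inputs as its family. Otherwise its family has just one member, which gives every child its base.

With these families, no letter of level $j$ depends on the choice of members. The ports of higher level and the root are incident only to edges of level at least $j$. So $(\ast)$ extends from round $t_{j-1}$ to round $t_j$, by induction on the round.

\begin{claim}\label{claim:live}
Every gadget of level $j$ is live for some sequence of $j$ sets, each of size at most $q$.
\end{claim}

\begin{proof}
We use induction on $j$, the case $j=0$ being settled above. Consider a gadget of level $j\ge1$. For each child $C$, pick a sequence $\vJ'(C)$ of $j-1$ sets of size at most $q$ for which it is live. For $i\in[n]$, give $C$ the member $\xi_i$ of its $\vJ'(C)$-family, and give every other child the base of its $\vJ'(C)$-family. Let $w_i(C)$ be the word formed by the letters of the ports in $C$, read in order. Color $C$ with $(\vJ'(C),w_1(C),\dots,w_n(C))$.

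By the choice of $N_j$, there is a set of $M_j$ ports all of whose $N_{j-1}$-subsets have one color $(\vJ',w_1,\dots,w_n)$. Apply Lemma~\ref{lem:shuffle} to get $J$ and $w$. Identify the positions of $w$, in order, with the first $|w|$ ports of this set.

Each of the $n+1$ shuffles in the lemma partitions these ports into sets $C$ of size $N_{j-1}$, each spelling a specified word $w_i$. Give each such child $C$ the corresponding input $\xi_i$, and give all other children their base. This is an admissible input.

The letter of a port depends only on the children joined to it. A port identified with a position of $w$ is joined to exactly one of the selected children, so its letter is the letter of $w$ in that position. Any other port is joined to none of them. Hence the $n+1$ inputs give the same letters at all ports. The conditions on $Z(\cdot)$ for the sequence $(\vJ',J)$ follow from~\eqref{eq:live} for the children and the two parts of Lemma~\ref{lem:shuffle}. So the gadget is live for $(\vJ',J)$.
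\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:det}]
There are at most $2^{nL}$ sequences of length $L$. By Claim~\ref{claim:live}, some $n$ gadgets $\Gamma_1,\dots,\Gamma_n$ of level $L$ are live for a common sequence $\vJ$ with $|\bigcup\vJ|\le Lq<n$.

First give every gadget of level $L$ the base of its $\vJ$-family. All zeros then lie in $\bigcup\vJ$, so $\SD_{K,n}=1$. Next give $\Gamma_i$ its member $\xi_i$ instead, for each $i\in[n]$. Now every coordinate has a zero, so $\SD_{K,n}=0$. By $(\ast)$, the root receives the same bits in both cases through round $t_L$. Therefore
\[R_0(\SD_{K,n},G,K)>L(L+1)\ge\frac L8\,T(n)=\Omega\big(T(n)\log\log n\big).\qedhere\]
\end{proof}

\section{Steiner tree packing bounds}\label{sec:steiner}

We now prove Theorem~\ref{thm:gap}. The network has $L$ levels and $T(n)=O(L)$. We show that a Steiner tree with few edges must, on each level, reach almost all children by way of a terminal. Each such detour costs $2L$ in depth.

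\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $L\ge2$, $d=16L^5$ and $D=d^2$, and let $\cA$ be the collection of $d$-subsets of $[D]$.

\emph{The network.} A \emph{node} of level $j\in\{0,\dots,L\}$ is a sequence $w=(u_{j+1},\dots,u_L)\in[D]^{L-j}$. For $j\ge1$ its children are the nodes $vw$ with $v\in[D]$. The graph is made of the following parts.
\begin{itemize}
\item Every node $w$ has a vertex $(w,A)$ for each $A\in\cA^L$, called a port of $w$.
\item Let $w$ have level $j\ge1$. Let $B=(B_1,\dots,B_L)$ be a tuple of subsets of $[D]$, with $|B_j|=d+1$ and all other sets of size $d$. There is a \emph{bottleneck} edge with new ends $(w,B)^+$ and $(w,B)^-$. For $v\in B_j$, let $B-v$ be the tuple with $v$ removed from $B_j$. We join $(w,B)^+$ to $(w,B-v)$, and $(w,B)^-$ to $(vw,B-v)$.
\item Each node of level $0$ is a terminal, joined to each of its ports by a separate path of length $L$. The root $r$ is adjacent to all ports of the node of level $L$.
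\end{itemize}
Let $G_w$ be the subgraph formed by $w$ and its descendants. The edges that leave $G_w$ start at ports of $w$, at most one at each port. We call them the up edges of $w$.

Let $u=(u_1,\dots,u_L)$ be a terminal, and let $A\in\cA^L$ satisfy $u_j\notin A_j$ for all $j$. There is a path of length $4L+1$ from $u$ to $r$ through the ports with label $A$: on level $j$ it adds $u_j$ to $A_j$, crosses the bottleneck, and removes $u_j$ again. For fixed $u$ these paths are edge-disjoint, and their number is
\[\lambda=(1-1/d)^L|\cA|^L\ge|\cA|^L/2.\]
Put $n=\lambda L$. Lemma~\ref{lem:paths} and~\eqref{eq:subadd} give $T(n)\le12L$. Also $k=D^L+1$, so $L=\Theta(\log k/\log\log k)$. It is therefore enough to prove $S(n)\ge L^2$. Suppose to the contrary that $\ST(G,K,\Delta)\ge\lambda/L$ for some $\Delta\le L^2$.

\emph{A cheap tree.} For a tree $\cT$ and a node $w$ of positive level, let $\alpha(w)$ and $\beta(w)$ count the up edges and the bottlenecks of $w$ that lie in $\cT$. Let $\Psi(w)=0$ on level $0$, and on the other levels let
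\[\Psi(w)=\alpha(w)+\frac{\beta(w)}d+\frac1D\sum_{v\in[D]}\Psi(vw).\]
A node has at most $|\cA|^L\le2\lambda$ up edges, and $\frac{D-d}{d+1}|\cA|^L\le2\lambda d$ bottlenecks. Summing over the packing with its weights, the values of $\Psi$ at the node of level $L$ add up to at most $4L\lambda$. So some tree $\cT$ of the packing has $\Psi\le4L^2$ there. Root $\cT$ at $r$. Every terminal has depth at most $\Delta$.

\emph{Few children are near.} Let $w$ have level $j\ge1$. Call a child $vw$ \emph{near} if the path in $\cT$ from $r$ to some terminal of $G_{vw}$ contains no other terminal of $G_w$. We claim that at most $d\alpha(w)+\Delta\beta(w)$ children are near.

Take such a path. Let $(w,A)$ be the port through which it enters $G_w$ for the last time. After that it has to cross a bottleneck of $w$; let $B$ be the label of the last one it crosses. Each edge between these two points changes the $j$th set of the label by at most one element. Hence $|B_j\setminus A_j|\le\Delta$.

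From $(w,B)^-$ on, the path visits only lower ends of bottlenecks of $w$ and the graphs $G_{v'w}$ of the children. Inside $G_{v'w}$ the $j$th set of the label does not change as long as no terminal is visited. So the path loses $v'$ from that set on entering $G_{v'w}$, and regains it on leaving. All the lower ends it visits thus have $j$th set $B_j$, and in particular $v\in B_j$.

To count the near children, take the sets $A_j$ of the $\alpha(w)$ up edges in $\cT$, which have $d$ elements each. Each of the $\beta(w)$ bottlenecks that arises as above adds at most $\Delta$ further elements. This proves the claim.

\emph{A deep terminal.} If $\Psi(w)\le8L^2$, the number of near children is at most $dL^2\Psi(w)\le8L^4d=D/(2L)$. So there is a child $vw$ that is not near and has $\Psi(vw)\le\Psi(w)/(1-\frac1{2L})$. Since $(1-\frac1{2L})^L\ge\frac12$, we can descend in this way from level $L$ to level $0$ while keeping $\Psi\le8L^2$.

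Let $\delta(w)$ be the least depth in $\cT$ of a terminal of $G_w$. Any two terminals other than $r$ are at distance at least $2L$. So $\delta(vw)\ge\delta(w)+2L$ whenever $vw$ is not near. The terminal at which the descent ends therefore has depth at least $2L^2>\Delta$, a contradiction.
\end{proof}

Together with Theorem~\ref{thm:main}, this shows that~\eqref{eq:S} can overestimate the randomized round complexity of $\SD_{K,n}$ by a factor $(\log k)^{1-o(1)}$.

\appendix

\section{A lemma on shuffles of words}\label{app:shuffle}

Linear algebra gives at most $q$ words that can imitate the letter counts of all the others. A stock of half-written copies of these words then lets us imitate the order of the letters as well.

\begin{proof}[Proof of Lemma~\ref{lem:shuffle}]
Let $N$ be the common length of the words, and let $P_i\in\mathbb Z^q$ be the vector of letter counts of $w_i$. Choose $J$ so that $\{P_j\}_{j\in J}$ is a basis of the rational span of $P_1,\dots,P_n$. Then $|J|\le q$. There are an integer $a\ge1$ and integers $e_{ij}$ such that $aP_i=\sum_{j\in J}e_{ij}P_j$ for all $i$. Put $c=\sum_{i,j}|e_{ij}|$. Writing concatenation as a product, let
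\[\nu_0=w_1^aw_2^a\cdots w_n^a\prod_{j\in J}w_j^c,\]
and let $\nu_i$ be $\nu_0$ with the block $w_i^a$ deleted. By the choice of $c$, each of $\nu_0,\dots,\nu_n$ has a vector of letter counts of the form $\sum_{j\in J}c_jP_j$ with integers $c_j\ge0$. Let $B=|\nu_0|$, and put
\[\pi=\prod_{j\in J}\prod_{s=1}^{N-1}(\text{the first $s$ letters of }w_j)^B,\qquad
\sigma=\prod_{j\in J}\prod_{s=1}^{N-1}(\text{the last $N-s$ letters of }w_j)^B.\]

We claim that for each $0\le i\le n$, the word $\pi\nu_i\sigma$ is a shuffle of copies of the $w_j$ with $j\in J$. Because of the letter counts, we can label the positions of $\nu_i$ with pairs $(j,s)\in J\times[N]$ so that each pair $(j,s)$ is used $c_j$ times, always on a position that carries the $s$th letter of $w_j$.

After $\pi$ has been read we have, for each $j\in J$ and $1\le s<N$, exactly $B$ unfinished copies of $w_j$ with $s$ letters. Now read $\nu_i$ from left to right. A position labeled $(j,1)$ starts a new copy of $w_j$. A position labeled $(j,s)$ with $s>1$ extends a copy of $w_j$ that has $s-1$ letters. Such a copy exists, since there were $B$ of them at the start and fewer than $B$ positions have been read. At the end, the number of copies of $w_j$ with $s$ letters is again $B+c_j-c_j=B$ for every $1\le s<N$. The word $\sigma$ finishes all of them, which proves the claim.

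Take $w=\pi\nu_0\sigma$. The claim for $i=0$ is the first part of the lemma. For the second part, read the block $w_i^a$ as $a$ copies of $w_i$, and apply the claim to the remaining positions, which spell $\pi\nu_i\sigma$.
\end{proof}

\end{document}
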